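\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\ex}{ex}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\hat d}
\newcommand{\hw}{\hat w}

\title{Shortcutting Sparse Graphs: Lower Bounds of $n^{1/4}$ for Shortcut Sets and $n^{1/3}$ for Unweighted Hopsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\beta$-\emph{shortcut set} of a directed graph is a set of new edges that leaves reachability unchanged and gives every reachable pair a path of at most $\beta$ edges. An \emph{exact hopset} does the same for shortest paths. Algorithms that use these objects on a graph with $n$ vertices and $m$ edges can usually afford $O(m)$ new edges. How small can $\beta$ be at that budget?

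For shortcut sets with $O(n)$ edges, the known lower bound is $\beta=\Omega(n^{1/4})$. For $O(m)$ edges, work beginning with Hesse [SODA 2003] has reached only $\Omega(n^{2/9})$, due to Hoppenworth, Xu, and Xu [SODA 2025]. We close the gap between the two bounds by showing that shortcut sets with $O(m)$ edges also require $\beta=\Omega(n^{1/4})$.

We further show that exact hopsets in undirected \emph{unweighted} graphs require $\beta=\Omega(n^{1/3})$, whether the budget is $O(n)$ or $O(m)$. The previous bound for both budgets was $\Omega(n^{2/7})$.

Both results extend to larger budgets. For sparse weighted graphs, the same construction determines the whole tradeoff between the size and the hopbound of exact hopsets, up to a factor $n^{o(1)}$.
\end{abstract}

\tableofcontents

\section{Introduction}

In parallel, distributed, and dynamic computation, the cost of exploring a graph often depends on the number of edges on the paths explored. A standard remedy is to add a few edges that make these paths short without changing the answer. Thorup \cite{Tho92} formalized this for reachability, and there is a corresponding notion for distances.

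\begin{definition}[Shortcut Set]
Let $G$ be a directed graph. A set $H$ of edges from the transitive closure of $G$ is a \emph{$\beta$-shortcut set} if, whenever $u$ reaches $v$, some $uv$-path in $G\cup H$ has at most $\beta$ edges.
\end{definition}

\begin{definition}[Exact Hopset]
Let $G$ be a graph with positive edge lengths. A set $H$ of weighted edges on $V(G)$ is an \emph{exact $\beta$-hopset} if adding $H$ changes no distance, and every pair at finite distance has a shortest path in $G\cup H$ with at most $\beta$ edges.
\end{definition}

In both cases $\beta$ is called the \emph{hopbound}.

\paragraph{Motivation}
Two budgets for $|H|$ are commonly studied. The budget $O(n)$ gives the cleanest extremal question. The budget $O(m)$ is the one that matters for algorithms of near-linear work, such as the parallel reachability algorithms of \cite{Fin18,JLS19}. A lower bound at this budget limits the depth of any algorithm that adds shortcuts and then runs breadth-first search. Such bounds are harder to prove, because each edge put into the hard instance also enlarges the budget.

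\subsection{Previous work}

Folklore vertex sampling \cite{UY91} gives an exact hopset, and hence a shortcut set, with $p$ edges and hopbound $\tilde O(n/\sqrt p)$. With $O(n)$ edges, Kogan and Parter \cite{KP22a} improved the hopbound to $\tilde O(n^{1/3})$ for shortcut sets. Bernstein and Wein \cite{BW23} obtained the same bound for directed $(1+\eps)$-approximate hopsets with polynomially bounded weights.

For shortcut sets with $O(n)$ edges, Bodwin and Hoppenworth \cite{BH23} proved a lower bound of $\tilde\Omega(n^{1/4})$. More generally, they proved $\tilde\Omega(n^{5/4}/p)$ for $p\ge n$ edges. Vassilevska Williams, Xu, and Xu \cite{VXX24} simplified the construction and obtained $\Omega(n^{1/4})$.

The bounds for $O(m)$ edges have stayed behind. Hesse \cite{Hes03} proved the exponent $1/17$. It was raised to $1/11$ by Huang and Pettie \cite{HP21}, to $1/8$ by Lu, Vassilevska Williams, Wein, and Xu \cite{LVWX22}, to $1/5$ in \cite{VXX24}, and to $2/9$ by Hoppenworth, Xu, and Xu \cite{HXX25}. The last bound is still the one quoted in the very recent paper \cite{BFH26}.

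For exact hopsets of linear size in unweighted graphs, the successive lower bounds are $n^{1/5-o(1)}$ \cite{KP22b}, $\tilde\Omega(n^{1/4})$ \cite{BH23}, and $\Omega(n^{2/7})$ \cite{HXX25}. The last one is the best we know of for either budget.

For weighted graphs, \cite{BH23} showed that folklore sampling is optimal up to logarithmic factors for every $p$, using graphs that become denser as $p$ grows. For sparse weighted graphs the published bounds are polynomially weaker (see \cite{BBB25}). An exception is the two-hop end of the tradeoff, where Kosowski, Uzna\'nski, and Viennot \cite{KUV19} showed that hub labelings need total size $n^{2-o(1)}$.

\subsection{Our Contribution}

Throughout the paper, $p\ge n\ge2$ are integers and
\[
\gamma=\frac{48p}{n},\qquad L=2^{\sqrt{\log\gamma\,\log\log\gamma}}.
\]
Thus $L=O(1)$ when $p=O(n)$, and $L=n^{o(1)}$ when $p\le n^2$. In the theorems, $c$ is an absolute constant.

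\begin{theorem}\label{thm:shortcut}
There is an $n$-vertex DAG with at most $n$ edges in which every $\beta$-shortcut set with at most $p$ edges has
\[\beta\ge \frac{n}{p^{3/4}L^{c}}.\]
In particular, shortcut sets with $O(m)$ edges require $\beta=\Omega(n^{1/4})$.
\end{theorem}

So the best lower bound known for $O(n)$ edges also holds for $O(m)$ edges. For polynomially superlinear $p$, the theorem also improves the bound $\tilde\Omega(n^{5/4}/p)$ of \cite{BH23}, which places no restriction on density. (For large $p$, the higher-dimensional graphs of \cite{HP21} are better than both.)

\begin{theorem}\label{thm:unweighted}
There is an $n$-vertex undirected unweighted graph with at most $n$ edges in which every exact $\beta$-hopset with at most $p$ edges has
\[\beta\ge \frac{n^{4/3}}{p\,L^{c}}.\]
In particular, exact hopsets with $O(n+m)$ edges require $\beta=\Omega(n^{1/3})$.
\end{theorem}

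These two theorems do not meet the upper bounds quoted above, and we do not determine the optimal exponent of either problem. With weights, the construction is tight up to a factor $n^{o(1)}$ at every budget $n\le p\le n^2$.

\begin{theorem}\label{thm:weighted}
There is an $n$-vertex undirected graph with at most $n$ edges and positive integer weights at most $n^{O(1)}$ in which every exact $\beta$-hopset with at most $p$ edges has $\beta\ge n/(\sqrt p\,L^{c})$.
\end{theorem}

All three constructions are explicit and deterministic. As in the definitions, $H$ may not introduce new vertices; see \cite{BFH26} for that variant.

\paragraph{Techniques}
Our construction has a hierarchy resembling that of Bernstein and Wein \cite{BW23}. Their levels are nested. Each level halves one resource and doubles another, and the error allowed at a level is set by the scale of that level. They use this to build hopsets, and we use ours to obstruct them. We invoke no lemma of \cite{BW23}, and their backward shortcutting subroutine plays no role in our layered graphs.

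The framework of overlapping critical paths, and the way we count their hops, are due to \cite{BH23,VXX24}. Into this framework we put a gadget from parametric shortest paths. Its three-copy recursion goes back to Carstensen \cite{Car83} and Mulmuley and Shah \cite{MS01}; see also \cite{GR19}. The new ingredients are a version of this gadget with nearly minimal coefficients, its use in place of the alternation product, and a way to encode a coordinate in unweighted path lengths.

\subsection{Notation}
Logarithms are base $2$, and $\Z_M$ denotes the integers modulo $M$. A DAG is \emph{layered} if its vertices are partitioned into numbered layers and every edge goes from one layer to the next. For a function $f$ on edges and a path $Q$, we write $f(Q)$ for the sum of $f$ over $Q$. The length of a path $P$ is $\len(P)$. An edge of a path in $G\cup H$ is called a \emph{hop}.

\section{Technical Overview}

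\paragraph{The Bottleneck of \cite{BH23}.}
The known $n^{1/4}$ construction can be viewed as follows. Put $\ell$ blocks in series, each offering two routes, and label the routes by vectors in $\Z^2$. As a linear objective rotates, the blocks switch from one route to the other, one at a time. This yields about $\ell$ paths, each the unique optimum for some objective. Now replace each vertex by a large set $Z$ of grid points, and let each edge translate by its label. The optimal paths become about $\ell|Z|$ \emph{critical paths}, each the only path between its endpoints. If the blocks switch in a well-scrambled order, then a useful shortcut set needs about as many edges as there are critical paths.

However, the graph itself has about $\ell|Z|$ edges, so this says nothing about budget $O(m)$. Adding parallel routes to a block increases the numbers of paths and edges by the same factor. Earlier $O(m)$ bounds gain paths through alternation products. These add coordinates to the grid, and the larger grid weakens the exponent.

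\paragraph{General Strategy.}
We keep the grid two-dimensional and replace each block by a small graph that switches routes $x$ times but has only $N\ll x$ edges. Around each of the $x$ switch points, the $\ell$ blocks switch one after another. There are now $x\ell|Z|$ critical paths and only $N\ell|Z|$ edges.

The order of switching follows a nested hierarchy. At level $i$, the blocks are grouped into windows of length $2^i$. The routes taken in one window determine a critical path up to $\ell/2^i$ possibilities. In \cite{BW23}, the product of the numbers of sampled vertices and sampled paths is the same at all levels, so no level is expensive to build. Here the product of the span of a hop and the number of paths it can serve is the same at all levels, so no level is cheap to shortcut.

\paragraph{Contribution 1: A Switch Gadget with Small Coefficients.}
Each edge of the gadget has a cost $w-\lambda d$, where $\lambda$ is the parameter of the objective. The optimal path spells out the digits of $\lambda$. To choose a digit correctly, the path must be charged the product of that digit with the \emph{residual}, the part of $\lambda$ left over after the coarser digits are removed.

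Remembering all earlier digits would make the graph too large. Instead the path has one small register. It adds the digit to the register, later subtracts it, and passes through three recursive copies in which the old register value cancels. This way of borrowing a register is familiar from Ben-Or and Cleve \cite{BC92}.

A path may cheat by failing to restore the register. We arrange the cancellation so that the gain from cheating is proportional to the residual at that level, rather than to $\lambda$ itself. Small penalties then suffice. The result has slopes $d$ of size $x^{1+o(1)}$ and intercepts $w$ of size $x^{2+o(1)}$, about the same as $x$ parallel edges labeled by points of a parabola. But it has only $x^{o(1)}$ edges.

\paragraph{Contribution 2: Storing a Coordinate in the Path Length.}
A critical path for hopsets need only be the unique \emph{shortest} path between its endpoints. Path length can therefore do the work of a coordinate, as it does in the lattice graphs of Coppersmith and Elkin \cite{CE06}. Subdividing an edge in proportion to its label would cancel the savings of the gadget. Instead we store the first coordinate modulo a number $B$ that is independent of $\ell$. An edge gets length $1$, $2$, or $3$ according to the carry it produces. This saves a factor $\ell$ in $|Z|$ and raises the exponent from $1/4$ to $1/3$.

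\paragraph{Remaining Details.}
The labels must be integers. For shortcut sets we keep them small by staggering the blocks with fractions of denominator $O(\sqrt\ell)$. In undirected graphs we must also exclude paths that step backward. A potential function shows that a backward step costs more than it can gain.

\section{Proof of Theorems \ref{thm:shortcut}--\ref{thm:weighted}}

\subsection{Graph Construction}

\subsubsection{Construction Part 1: Chains and Lifts}

We first state the framework of \cite{BH23,VXX24} in a form that allows general blocks.

\begin{definition}[Switch Gadget]\label{def:gadget}
An \emph{$(N,x,X)$-gadget} is a simple layered DAG with a source $s$ and a sink $t$. It has at most $N$ vertices and at most $N$ edges. Every vertex lies on an $st$-path, and all $st$-paths have the same number $T\ge2$ of edges. Each edge $e$ has integer labels with $|d(e)|\le X$ and $|w(e)|\le xX$, and its \emph{cost} at $\lambda\in\mathbb R$ is $w(e)-\lambda d(e)$.

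The gadget has $x$ integer \emph{switch points} $\alpha\ge x$, each with two $st$-paths $Q_{\alpha,0}$ and $Q_{\alpha,1}$. These $2x$ paths are distinct. For all $0<\eta\le1/8$, the path $Q_{\alpha,0}$ is the unique cheapest $st$-path at $\lambda=\alpha-\eta$, and $Q_{\alpha,1}$ is the unique cheapest one at $\lambda=\alpha+\eta$.
\end{definition}

\paragraph{Chain.}
Let $\ell=2^h$. The \emph{chain} consists of $\ell$ copies of a gadget, called blocks $0,\dots,\ell-1$. The sink of each block is identified with the source of the next. The sources and sinks are called \emph{junctions}. The chain has at most $\ell N$ vertices and at most $\ell N$ edges. A \emph{full path} is a directed path from the first junction to the last. It has $\ell T\le\ell N$ edges.

\paragraph{Hierarchy.}
The \emph{rank} $\rho(j)$ of block $j$ is the number obtained by reversing the $h$-bit expansion of $j$. For a switch point $\alpha$ and a \emph{threshold} $\tau\in\{0,\dots,\ell-1\}$, let $Q(\alpha,\tau)$ be the full path that follows $Q_{\alpha,1}$ in blocks of rank less than $\tau$, and $Q_{\alpha,0}$ in the other blocks. A \emph{level-$i$ window} is a set of blocks of the form $\{a2^i,\dots,(a+1)2^i-1\}$.

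\begin{claim}\label{cl:window}
At most $\ell/2^i$ of the paths $Q(\alpha,\tau)$ can agree with one another on a given level-$i$ window.
\end{claim}
\begin{proof}
The $2x$ gadget paths are distinct. So paths that agree on the window have the same $\alpha$, and the same set of blocks in the window of rank less than $\tau$. The ranks in the window are $o,\ o+\ell/2^i,\ \dots,\ o+\ell-\ell/2^i$ for some $0\le o<\ell/2^i$. Comparison with these ranks divides the thresholds into intervals of at most $\ell/2^i$ values each.
\end{proof}

The ordering by rank is the classical van der Corput ordering. A spreading property of this kind is obtained by random choices in \cite{BH23} and deterministically in \cite{VXX24}, and we claim no novelty for it.

\paragraph{Lift.}
Let $Z$ be a finite abelian group, and give each edge $e$ of the chain a \emph{shift} $\zeta(e)\in Z$. The \emph{lift} has a vertex $(v,z)$ for each chain vertex $v$ and each $z\in Z$. For each chain edge $e=(u,v)$ and each $z\in Z$, it has an edge from $(u,z)$ to $(v,z+\zeta(e))$. We say that these vertices and edges lie \emph{above} $v$ and $e$. There are exactly $|Z|$ paths above each $Q(\alpha,\tau)$, and they are vertex-disjoint. We call these $x\ell|Z|$ paths \emph{critical}.

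For hopsets we will also give the edges of the lift positive lengths, forget their directions, and possibly subdivide each into at most three edges. We still call the result a lift. In every case it has at most $3\ell N|Z|$ vertices and at most $3\ell N|Z|$ edges.

\begin{definition}[Rigid Lift]
A lift is \emph{rigid} if each critical path is the only path between its endpoints (for shortcut sets), or the only shortest path between its endpoints (for hopsets).
\end{definition}

\subsubsection{Construction Part 2: The New Gadget}

\begin{lemma}[Gadget Lemma]\label{lem:gadget}
There is an $(N,x,X)$-gadget with
\[N\le L^{O(1)}\qquad\text{and}\qquad \gamma N\le x\le X\le\gamma L^{O(1)}.\]
\end{lemma}

From now on the chain is built from this gadget. We first derive the three theorems from Lemma~\ref{lem:gadget}, and then prove the lemma in Section~\ref{sec:gadget}.

\subsection{Proof of the Theorems using the Gadget as a Black Box}

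\subsubsection{Hopbound Analysis}

\begin{claim}\label{cl:count}
Let $G$ be a disjoint union of copies of a rigid lift, and let $\Pi$ be the set of all its critical paths. If $H$ is a $\beta$-shortcut set (respectively, an exact $\beta$-hopset) of $G$ with $|H|\le|\Pi|/8$, then $\beta\ge\ell/2$.
\end{claim}
\begin{proof}
For each $P\in\Pi$, fix a path (respectively, a shortest path) $P_H$ in $G\cup H$ between the endpoints of $P$ with at most $\beta$ hops. Replace each hop from $H$ by a path (respectively, a shortest path) in $G$. By rigidity the result is $P$. Hence the vertices of $P_H$ lie on $P$, in order.

Say that a hop \emph{covers} a block if one endpoint lies at or before the source of the block and the other lies at or after its sink. This depends only on the positions in the chain above which the endpoints lie. Edges of $G$ cover no block, since $T\ge2$. If no hop of $P_H$ covers a given block, then an internal vertex of $P_H$ lies strictly inside that block. So the hops of $P_H$ cover at least $\ell-\beta$ blocks.

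Now consider an edge of $H$ that covers $r\ge1$ blocks. Let $i$ be the largest integer with $2^{i+1}-1\le r$. The covered blocks are consecutive, so they contain a level-$i$ window. Also $r<4\cdot2^i$.

All critical paths $P$ for which $P_H$ uses this edge coincide between its endpoints. Otherwise, exchanging their subpaths would contradict rigidity. By Claim~\ref{cl:window}, they lie above at most $\ell/2^i$ different paths $Q(\alpha,\tau)$. Critical paths above the same $Q(\alpha,\tau)$ are disjoint, so the edge is used for at most $\ell/2^i<4\ell/r$ critical paths.

Summing the number of covered blocks over all $P_H$ gives
\[|\Pi|(\ell-\beta)\le4\ell|H|\le|\Pi|\ell/2.\qedhere\]
\end{proof}

The next claim reduces each theorem to finding a rigid lift with a small group.

\begin{claim}\label{cl:reduce}
Let $A,\kappa\ge1$. Suppose that for every power of two $\ell$ there is a rigid lift with $3\ell N|Z|\le A\ell^{\kappa}$. Then there is an $n$-vertex graph of the same kind, with at most $n$ edges, in which $|H|\le p$ forces $\beta\ge\frac14(n/A)^{1/\kappa}$.
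\end{claim}
\begin{proof}
If $n<A$, a graph with one edge suffices. Otherwise let $\ell$ be the largest power of two with $A\ell^\kappa\le n$, so that $\ell>\frac12(n/A)^{1/\kappa}$. Take $\lfloor n/(3\ell N|Z|)\rfloor\ge n/(6\ell N|Z|)$ disjoint copies of the lift, and add isolated vertices until there are $n$. Then
\[|\Pi|\ge\frac{n}{6\ell N|Z|}\cdot x\ell|Z|\ge\frac{\gamma n}{6}=8p,\]
and Claim~\ref{cl:count} gives $\beta\ge\ell/2$.
\end{proof}

\subsubsection{Labeling the Chain}

A \emph{labeling} gives each chain edge a pair of integers $(\hd(e),\hw(e))$. It is \emph{valid} if for every $(\alpha,\tau)$ there is a number $\Lambda$ such that $Q(\alpha,\tau)$ is the unique full path minimizing $\hw-\Lambda\hd$.

\begin{claim}\label{cl:labels}
There is a valid labeling of each of the following two kinds.
\begin{itemize}
\item[(A)] $|\hd(e)|\le24\sqrt\ell\,X$ and $|\hw(e)|\le27\sqrt\ell\,xX$ for all $e$.
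\item[(B)] $|\hd(e)|\le X$ and $|\hw(e)|\le18\ell xX$ for all $e$, and one can always take $\Lambda\ge16\ell x$.
\end{itemize}
\end{claim}
\begin{proof}
A full path chooses its route independently in each block. It therefore suffices that, in block $j$, the function $\hw-\Lambda\hd$ is a positive multiple of $w-(\alpha+\eta_j)d$, where $0<|\eta_j|\le1/8$ and $\eta_j>0$ exactly when $\rho(j)<\tau$.

(A) Let $U=\lceil2\sqrt\ell\rceil\le3\sqrt\ell$. The reciprocals of the squares of the primes sum to less than $1/2$, so at least $U^2/2$ pairs in $\{1,\dots,U\}^2$ are coprime. Hence at least $U^2/4\ge\ell$ reduced fractions in $(0,1]$ have denominator at most $U$. Choose $\ell$ of them, $f_0<\dots<f_{\ell-1}$, and put $f_{-1}=0$. In block $j$, write $f_{\rho(j)}=a/q$ in lowest terms and set
\[\hd=8q\,d,\qquad\hw=8q\,w+a\,d.\]
Let $f=(f_{\tau-1}+f_\tau)/2$ and $\Lambda=\alpha+f/8$. Then the multiple is $8q$ and $\eta_j=(f-f_{\rho(j)})/8$.

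(B) In block $j$ set
\[\hd=d,\qquad\hw=16\ell\,w+(2\rho(j)+1)\,d,\]
and let $\Lambda=16\ell\alpha+2\tau\ge16\ell x$. Then the multiple is $16\ell$ and $\eta_j=(2\tau-2\rho(j)-1)/(16\ell)$.

In both cases $\eta_j$ is as required. The bounds on the labels follow from $|d|\le X$ and $|w|\le xX$.
\end{proof}

\subsubsection{Shortcut Sets}

\begin{proof}[Proof of Theorem~\ref{thm:shortcut}]
Use labeling (A). Let
\[M_1=\lceil49\ell^{3/2}NX\rceil,\qquad M_2=\lceil55\ell^{3/2}NxX\rceil,\]
and take the lift with $Z=\Z_{M_1}\times\Z_{M_2}$ and $\zeta=(\hd,\hw)$.

Consider a critical path above $Q=Q(\alpha,\tau)$. Any path with the same endpoints lies above a full path $Q'$ with $\zeta(Q')=\zeta(Q)$. Full paths have at most $\ell N$ edges, so
\[|\hd(Q')-\hd(Q)|\le48\ell^{3/2}NX<M_1,\qquad|\hw(Q')-\hw(Q)|\le54\ell^{3/2}NxX<M_2.\]
Thus $\hd(Q')=\hd(Q)$ and $\hw(Q')=\hw(Q)$ as integers. Validity gives $Q'=Q$, and so the lift is rigid.

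We have $3\ell N|Z|=O(\ell^4N^3xX^2)\le\ell^4\gamma^3L^{O(1)}$. Claim~\ref{cl:reduce} with $\kappa=4$ gives $\beta\ge(n/\gamma^3)^{1/4}/L^{O(1)}$. Since $n/\gamma^3=\Theta(n^4/p^3)$, the theorem follows.
\end{proof}

\subsubsection{Unweighted Hopsets}

Use labeling (B). Let
\[B=6NX,\qquad M=73\ell^2NxX,\]
and take the lift with $Z=\Z_B\times\Z_M$ and $\zeta=(\hd,\hw)$. Represent the first coordinate by an integer in $\{0,\dots,B-1\}$. For a lifted edge above $e$ whose tail has first coordinate $y$, define its \emph{carry} to be
\[\chi=\lfloor(y+\hd(e))/B\rfloor\in\{-1,0,1\}.\]
The head of the edge then has first coordinate $y+\hd(e)-B\chi$. Give the edge length $2-\chi\in\{1,2,3\}$ and forget its direction.

\begin{claim}\label{cl:carry}
This lift is rigid.
\end{claim}
\begin{proof}
Let $P$ be a critical path above $Q=Q(\alpha,\tau)$, and let $\Lambda\ge16\ell x$ be its parameter. Define the \emph{gain} of a chain edge by $g(e)=\hd(e)-\hw(e)/\Lambda$. Then $Q$ is the unique full path of maximum gain, and $|g(e)|\le X+18X/16\le3X$.

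Let $P'$ be a path with the same endpoints as $P$ and with $\len(P')\le\len(P)$. We show that $P'=P$. Suppose $P'$ traverses $a$ edges backward. Since the chain is layered, it traverses $\ell T+a$ edges forward. For $f\in\{\hd,\hw,g,\chi\}$, let $f^\pm$ be the sum of $f$ along $P'$, with backward edges counted negatively.

\emph{Length in terms of gain.}
The path $P'$ has at most $\len(P)\le3\ell N$ edges, so
\[|\hw^\pm-\hw(Q)|\le4\ell N\cdot18\ell xX<M.\]
The two paths end with the same second coordinate, and hence $\hw^\pm=\hw(Q)$. They also end with the same first coordinate, and hence $\hd^\pm-B\chi^\pm=\hd(Q)-B\chi(P)$. Together these give
\[\chi^\pm-\chi(P)=\frac{g^\pm-g(Q)}{B}.\]
The sum of the carries on $P'$, taken without regard to direction, is at most $\chi^\pm+2a$. Therefore $\len(P')\ge2(\ell T+2a)-\chi^\pm-2a$. Since $\len(P)=2\ell T-\chi(P)$, we obtain
\begin{equation}\label{eq:len}
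0\ \ge\ \len(P')-\len(P)\ \ge\ 2a-\frac{g^\pm-g(Q)}{B}.
\end{equation}

\emph{Gain from backward steps.}
Let $\phi(v)$ be the maximum gain of a directed path from the first junction to the chain vertex $v$. For a chain edge $e=(u,v)$, let $\psi(e)=\phi(v)-\phi(u)-g(e)\ge0$.

Let $J$ be the source of the block containing $e$. Every directed path from the first junction to $u$ or $v$ passes through $J$. So $|\phi(u)-\phi(J)|\le3X(T-1)$ and $|\phi(v)-\phi(J)|\le3XT$. It follows that $\psi(e)\le6XT\le B$.

Sum the identity $g(e)=\phi(v)-\phi(u)-\psi(e)$ along $P'$, with signs. The potentials telescope to $g(Q)$. Each forward edge contributes a further $-\psi(e)\le0$, and each backward edge a further $\psi(e)\le B$. Hence $g^\pm\le g(Q)+aB$.

Substituting into \eqref{eq:len} gives $0\ge a$. So $P'$ lies above a full path $Q'$, and \eqref{eq:len} now says that $g(Q')\ge g(Q)$. Thus $Q'=Q$ and $P'=P$.
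\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unweighted}]
Replace each edge of length $2$ or $3$ by a path of that many unit edges. The resulting unweighted lift is rigid by Claim~\ref{cl:carry}. It has $3\ell N|Z|=O(\ell^3N^3xX^2)\le\ell^3\gamma^3L^{O(1)}$. Claim~\ref{cl:reduce} with $\kappa=3$ gives $\beta\ge(n/\gamma^3)^{1/3}/L^{O(1)}$, which is the stated bound.
\end{proof}

\subsubsection{Weighted Hopsets}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Use labeling (B), with $Z=\Z_M$ for $M=3\ell NX$, and $\zeta=\hd$. Put $D=\ell T$ and $W=18\ell xX$. Give each edge above $e$ the length $(D+2)W+\hw(e)$, and forget directions.

Let $P$ be a critical path above $Q$. Its length is at most $D(D+3)W$. A path with the same endpoints that steps backward has at least $D+2$ edges. Its length is then at least $(D+2)(D+1)W$, which is larger.

Any other path with the same endpoints lies above a full path $Q'\ne Q$ with $\hd(Q')\equiv\hd(Q)\pmod M$. Since $|\hd(Q')-\hd(Q)|\le2\ell NX<M$, these two sums are equal. Validity then gives $\hw(Q')>\hw(Q)$, so this path is also longer than $P$. The lift is therefore rigid.

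We have $3\ell N|Z|=9\ell^2N^2X\le\ell^2\gamma L^{O(1)}$. Claim~\ref{cl:reduce} with $\kappa=2$ gives $\beta\ge\sqrt{n/\gamma}/L^{O(1)}$, as stated. The lift used in that claim has $\ell,N,X\le n$. Since $T\le N$ and $x\le X$, its weights are at most $n^{O(1)}$.
\end{proof}

\subsection{Proof of the Gadget Lemma}\label{sec:gadget}

Fix integers $k\ge3$ and $b\ge2$, to be chosen at the end. The gadget will have one switch point for each string of $k$ digits from $\{0,\dots,b-1\}$. Define
\[R=kb,\qquad u_i=(8b)^{k-i}\quad(0\le i\le k),\qquad S_i=(16R)^{k+1-i}\quad(0\le i\le k+1).\]
Here $u_i$ is the place value of digit $i$, and $S_i$ controls the penalty for choosing that digit incorrectly.

\subsubsection{Construction}

A \emph{column} is a copy of $\{0,\dots,R\}$, and we call its elements \emph{register values}. A \emph{stage} is a set of edges from one column to the next. We specify each edge by its cost, which is an affine function of $\lambda$.

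For $0\le i\le k$ and each integer $\theta$ with $|\theta|\le2S_{i+1}$, we define a sequence of stages $E_i(\theta)$. Note that this range of $\theta$ means that
\begin{equation}\label{eq:theta}
|\theta|R\le S_i/8.
\end{equation}

The graph $E_0(\theta)$ is a single stage. For each register value $\sigma$, it has an edge $\sigma\to\sigma$ of cost $\theta\sigma(\lambda-u_0)$.

For $i\ge1$, the graph $E_i(\theta)$ consists of five parts in series:
\begin{enumerate}
\item a copy of $E_{i-1}(\theta+S_i)$;
\item a stage with edges $\sigma\to\sigma+r$ of cost $\frac12S_iu_ir^2-\theta\sigma ru_i$;
\item a copy of $E_{i-1}(-2S_i)$;
\item a stage with edges $\sigma\to\sigma-r$ of cost $\frac12S_iu_ir^2$;
\item a copy of $E_{i-1}(S_i)$.
\end{enumerate}
In parts 2 and 4 there is an edge for each $\sigma$ and each $r\in\{0,\dots,b-1\}$ that keeps the register in range. We call it a \emph{level-$i$ edge with digit $r$}. By \eqref{eq:theta}, the three recursive arguments have absolute value at most $2S_i$, so the recursion is well defined.

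The gadget is $E_k(-1)$ together with a source $s$ and a sink $t$. The source has edges of cost zero to the values $0$ and $1$ in the first column. Every vertex of the last column has an edge of cost zero to the sink. Finally, we delete the vertices that lie on no $st$-path.

\subsubsection{Cost Analysis}

Fix digits $r_1,\dots,r_k\in\{0,\dots,b-1\}$. Let
\[\alpha=u_0+\sum_{i=1}^kr_iu_i,\qquad\lambda=\alpha+\eta\quad\text{with }|\eta|\le1/8.\]
Define the \emph{residuals} $\delta_i=\lambda-u_0-\sum_{j=1}^ir_ju_j$ for $0\le i\le k$. Thus $\delta_k=\eta$ and $\delta_{i-1}=r_iu_i+\delta_i$. We have
\begin{equation}\label{eq:res}
|\delta_i|\le u_i/8\qquad(0\le i\le k).
\end{equation}
Indeed, this holds for $i=k$, and if it holds for $i\ge1$ then $|\delta_{i-1}|\le(b-1)u_i+u_i/8\le bu_i=u_{i-1}/8$.

Call a path \emph{faithful} if, for every $j\ge1$, all its level-$j$ edges have digit $r_j$. By induction, a faithful path through $E_i(\theta)$ that starts at $\sigma$ also ends at $\sigma$, and it stays within $[\sigma,\sigma+i(b-1)]$. There is exactly one such path whenever $\sigma+i(b-1)\le R$.

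The next claim says that $E_i(\theta)$ charges $\theta$ times the product of the register and the residual, and that it penalizes any change to the register.

\begin{claim}\label{cl:excess}
For each $i$ and $\theta$ there is a number $F$, depending only on $i$, $\theta$, and $\lambda$, with the following property. For a path $\pi$ through $E_i(\theta)$ from $\sigma$ to $\sigma'$, define its \emph{excess} by
\[\cost(\pi)=F+\theta\sigma\delta_i+\ex(\pi).\]
Then $\ex(\pi)\ge\frac14S_iu_i|\sigma'-\sigma|$, and $\ex(\pi)=0$ if and only if $\pi$ is faithful.
\end{claim}
\begin{proof}
For $i=0$, take $F=0$. Every path is faithful, has $\sigma'=\sigma$, and has excess zero.

Let $i\ge1$, and abbreviate $S=S_i$, $u=u_i$, and $\delta=\delta_{i-1}$. Let $\pi_1,\pi_2,\pi_3$ be the parts of $\pi$ in the three recursive copies. Let $F_1,F_2,F_3$ be the corresponding constants, and let $\nu_j$ be the change in the register along $\pi_j$. Write the digits used in parts 2 and 4 as $r=r_i+\Delta$ and $r'=r_i+\Delta'$. The three copies are entered at the values
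\[\sigma,\qquad\sigma+\nu_1+r,\qquad\sigma+\nu_1+r+\nu_2-r',\]
and
\begin{equation}\label{eq:drift}
\sigma'-\sigma=\Delta-\Delta'+\nu_1+\nu_2+\nu_3.
\end{equation}
Apply the induction hypothesis to the three copies, and add the costs of the two level-$i$ edges. The terms in $S\sigma\delta$ cancel, leaving
\[
\cost(\pi)=\sum_{j=1}^3\big(F_j+\ex(\pi_j)\big)+\theta\sigma\delta+S\delta(\nu_2-\nu_1-r-r')+\frac{Su}{2}(r^2+r'^2)-\theta(\sigma+\nu_1)ru.
\]

Let $q(z)=uz^2/2-z\delta$. Since $\delta=r_iu+\delta_i$, we have
\[q(r_i+\Delta)-q(r_i)=\frac{u\Delta^2}{2}-\Delta\delta_i,\qquad\theta\sigma(\delta-ru)=\theta\sigma\delta_i-\theta\sigma u\Delta.\]
Taking $F=F_1+F_2+F_3+2Sq(r_i)$, we obtain $\ex(\pi)=C_1+C_2+C_3$, where
\begin{align*}
C_1&=S\big(u\Delta^2/2-\Delta\delta_i\big)-\theta\sigma u\Delta,\\
C_2&=S\big(u\Delta'^2/2-\Delta'\delta_i\big),\\
C_3&=\textstyle\sum_j\ex(\pi_j)+S\delta(\nu_2-\nu_1)-\theta\nu_1ru.
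\end{align*}
If $\pi$ is faithful, then $\Delta$, $\Delta'$, every $\nu_j$, and every $\ex(\pi_j)$ vanish. So $\ex(\pi)=0$. We now bound the three terms for an arbitrary $\pi$.

\emph{Incorrect digits.}
Since $\Delta$ is an integer, $\Delta^2\ge|\Delta|$. By \eqref{eq:theta} and \eqref{eq:res},
\[C_1\ge Su|\Delta|\Big(\frac12-\frac18-\frac18\Big)=\frac{Su}{4}|\Delta|.\]
In the same way, $C_2\ge\frac14Su|\Delta'|$.

\emph{Changes to the register.}
We have $|\delta|\le u_{i-1}/8$ and $|\theta|ru\le Sbu=Su_{i-1}/8$. Using $S_{i-1}\ge2S$ and the induction hypothesis,
\[|S\delta(\nu_2-\nu_1)-\theta\nu_1ru|\le\frac{Su_{i-1}}{4}\big(|\nu_1|+|\nu_2|\big)\le\frac{\ex(\pi_1)+\ex(\pi_2)}{2}.\]
Thus $C_3\ge\frac12\sum_j\ex(\pi_j)$.

Combining the three bounds,
\[\ex(\pi)\ge\frac{Su}{4}\big(|\Delta|+|\Delta'|\big)+\frac12\sum_{j=1}^3\ex(\pi_j).\]
All terms on the right are nonnegative. If $\ex(\pi)=0$, then $\Delta=\Delta'=0$ and each $\pi_j$ is faithful, so $\pi$ is faithful. Finally, $\frac12\ex(\pi_j)\ge\frac18S_{i-1}u_{i-1}|\nu_j|\ge\frac14Su|\nu_j|$. Together with \eqref{eq:drift}, this gives $\ex(\pi)\ge\frac14Su|\sigma'-\sigma|$.
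\end{proof}

For $\sigma\in\{0,1\}$, let $Q_{\alpha,\sigma}$ be the faithful $st$-path that enters the first column at $\sigma$. It exists because $1+k(b-1)\le R$. By Claim~\ref{cl:excess}, an $st$-path that enters at $\sigma$ costs at least $F-\sigma\eta$, with equality exactly for $Q_{\alpha,\sigma}$. So $Q_{\alpha,1}$ is the unique cheapest path when $\eta>0$, and $Q_{\alpha,0}$ is the unique cheapest path when $\eta<0$.

The $x=b^k$ digit strings give distinct integers $\alpha\ge u_0\ge x$. The path $Q_{\alpha,\sigma}$ determines both $\sigma$ and the digits, so the $2x$ paths are distinct.

\subsubsection{Size Analysis}

\paragraph{Vertices and Edges.}
By induction, $E_i(\theta)$ has $2\cdot3^i-1$ stages. Counting the edges at $s$ and $t$, the gadget has $2\cdot3^k+1\le3^{k+1}$ layers of edges. Each has at most $(R+1)b\le2kb^2$ edges. There are at most $2\cdot3^k(R+1)+2$ vertices. Both counts are at most
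\[N=6k3^kb^2.\]

\paragraph{Coefficients.}
All labels are integers, since $S_i$ is even for $i\le k$. By \eqref{eq:theta}, an edge of $E_0(\theta)$ has $|d|\le S_0$ and $|w|\le S_0u_0$. For $i\ge1$, a level-$i$ edge has $d=0$ and $|w|\le S_iu_ib^2\le S_0u_0$. Set
\[X=8^kS_0=8^k(16k)^{k+1}b\cdot x.\]
Then $xX=S_0u_0$, so we have an $(N,x,X)$-gadget, and $x\le X$.

\paragraph{Choice of Parameters.}
Let
\[k=2+\Big\lceil\sqrt{\log\gamma/\log\log\gamma}\,\Big\rceil,\qquad b=\big\lceil500\,\gamma^{1/(k-2)}\big\rceil.\]
Both $\log b$ and $k\log k$ are $O(\log L)$. Hence $N\le L^{O(1)}$ and $X\le xL^{O(1)}$. Also $x\le b^2\cdot501^{k-2}\gamma\le\gamma L^{O(1)}$.

For $k\ge3$ we have $6k3^k=54k\cdot3^{k-2}\le486^{k-2}$. Therefore
\[x\ge b^2\cdot500^{k-2}\gamma\ge\gamma N.\]
This proves Lemma~\ref{lem:gadget}.\qed

\appendix
\section{Implications for Parametric Shortest Paths}

In an $N$-vertex DAG whose edge costs are affine in $\lambda$, the cost of the cheapest $st$-path is a piecewise linear function of $\lambda$. Carstensen \cite{Car83} showed that it can have $N^{\Omega(\log N)}$ pieces. This bound is stated in \cite{MS01,GR19} with coefficients of $O(\log^3N)$ bits.

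\begin{claim}
For infinitely many $N$, there is a DAG with at most $N$ vertices, integer coefficients of $O(\log^2N)$ bits, and $N^{\Omega(\log N)}$ pieces. This bit length is optimal up to a constant factor.
\end{claim}
\begin{proof}
Take $b=2^k$ in Section~\ref{sec:gadget}. Then $N=6k\cdot12^k$, and all coefficients are at most $S_0u_0=2^{O(k^2)}$ in absolute value. There are $2x>2^{k^2}$ distinct paths that are each uniquely cheapest on an interval, and each contributes its own piece.

Conversely, distinct pieces have distinct slopes. With $z$-bit integer coefficients there are at most $2N2^z+1$ possible slopes, so $N^{\Omega(\log N)}$ pieces require $z=\Omega(\log^2N)$.
\end{proof}

\end{document}
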